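\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\hd}{dh}

\begin{document}
\title{Unbounded colourings and the global dimension of Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a unital Banach function algebra $A$ to every set $S$ carrying an \textit{unbounded colouring}. If $|S|=\aleph_{m-1}$, then the $n$-th projective tensor power of $A$ has global dimension and bidimension $2n+\min(2n,m)$. This answers two questions going back to Helemskii. Every integer $d\ge 2$, odd as well as even, is the global dimension of a separable Banach function algebra. Moreover, neither dimension is additive on tensor products of unital Banach algebras, even separable, commutative and semisimple ones.
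\end{abstract}
\maketitle

\section{Introduction}
We study two questions about the global dimension $\dg$ and the bidimension $\db$ of Banach algebras, both going back to Helemskii; see \cite{HeBook,He31} for background. The first asks which numbers occur as dimensions of Banach function algebras, and in particular whether an odd number can occur. The second asks whether the \textit{additivity formulas}
\[\dg(\Lambda\widehat{\otimes}\Lambda')=\dg\Lambda+\dg\Lambda',\qquad \db(\Lambda\widehat{\otimes}\Lambda')=\db\Lambda+\db\Lambda'\]
hold for all unital Banach algebras. Our tool is the method by which Zelich \cite{Ze} shows that a tensor product of extension classes is non-zero when the sets indexing them are large enough. It leads to the following computation.

\begin{theorem}[See Theorem~\ref{thm:main} and Example~\ref{ex:col}]\label{intro1}
For every integer $m\ge1$ there is a unital Banach function algebra $A$ of density $\aleph_{m-1}$ such that
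\[\dg A^{\widehat{\otimes}n}=\db A^{\widehat{\otimes}n}=2n+\min(2n,m)\qquad\text{for all } n\ge1.\]
\end{theorem}

Both questions are settled by special cases.

\begin{theorem}[See Corollary~\ref{cor:main}]\label{intro2}
Every integer $d\ge2$ is the global dimension and the bidimension of a separable unital Banach function algebra.

Both additivity formulas fail: there is a separable unital Banach function algebra $A$ with $\dg A=\db A=3$ and $\dg A\widehat{\otimes}A=\db A\widehat{\otimes}A=5$. Without separability, the two sides of the formulas can differ by any prescribed positive integer.
\end{theorem}

The first assertion cannot be improved. By Helemskii's global dimension theorem \cite{He72,HeBook}, no Banach function algebra has global dimension $1$, and we find that this is the only forbidden value. The even values were already known to occur \cite{Kr,Se98}. Tabaldyev \cite{TaStrict} realised all values for the \textit{strict} dimensions of algebras $C(\Omega)$, but these are different invariants.

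In the additivity formulas the inequality $\le$ always holds. Selivanov \cite{Se98} proved equality when one factor is the unitisation of a commutative biprojective algebra with infinite spectrum, and later obtained lower bounds for a wider class of commutative factors \cite{Se07}. Tabaldyev \cite{Ta06,Ta14} proved equality when one factor is $C(\Omega)$, with $\Omega$ a compact metrisable space that has an empty derived set of finite order. The analogous formula for the weak bidimension holds for all unital algebras; see \cite{Ly}. To our knowledge, no unital counterexample to additivity and no function algebra of odd dimension were known. Our examples are not uniform algebras, and we make no claim about that narrower class.

We also exhibit one explicit algebra $A$ for which the equality $\dg A\widehat{\otimes}A=2\dg A$ is equivalent to $2^{\aleph_0}\ge\aleph_3$. The continuum hypothesis has appeared before in connection with the small global dimension of $C(\Omega)$ \cite{AK}.

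\subsection*{Acknowledgements}
Several ideas below are borrowed. The plan of Theorem~\ref{thm:nonsplit} is that of \cite{Ze}: a splitting would write $1$ as a sum of functions, each small outside a finite set in one coordinate direction, and Kuratowski's theorem \cite{Ku} supplies a point where all of them are small. The use of Phillips's lemma and the complexes in the proof of Theorem~\ref{thm:main} are modelled on Helemskii's computation of $\dg c_0$ and on his entwining resolution \cite{HeBook}. Lemma~\ref{lem:limits} is a version of Grothendieck's double limit argument, and Lemma~\ref{lem:average} is of a kind used by Selivanov \cite{Se98}. Theorem~\ref{thm:split} is a norm-controlled analogue of the classical cardinality bound on the projective dimension of flat modules \cite{Os}.

\subsection*{Notation}
\begin{enumerate}
\item[(i)] We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and $\binom{S}{\kappa}$ for the set of $\kappa$-element subsets of $S$. Scalars are complex and linear maps are bounded. Algebras and modules are Banach and unital unless they are introduced as ideals. A \textit{Banach function algebra} is a commutative semisimple Banach algebra.

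\item[(ii)] From now on $\otimes$ is the completed projective tensor product and $\oplus$ is the $\ell^1$-sum. Thus $\otimes$ distributes isometrically over arbitrary direct sums. The symbol $\mathbb{E}$ denotes the average over independent random signs $\varepsilon=\pm1$.

\item[(iii)] An exact complex of $\Lambda$-modules is \textit{admissible} if it is contractible as a complex of Banach spaces. A module is \textit{projective} if it is a retract of $\Lambda\otimes V$ for some Banach space $V$. Resolutions are always admissible. We write $\hd_\Lambda X$, or $\hd X$, for the least length of a projective resolution of $X$, with $\hd 0=0$. Equivalently, it is the least $k\ge0$ with $\operatorname{Ext}^{k+1}_\Lambda(X,-)=0$. Then $\dg\Lambda=\sup_X\hd_\Lambda X$ and $\db\Lambda=\hd_{\Lambda\otimes\Lambda^{\mathrm{op}}}\Lambda$, and one has $\dg\Lambda\le\db\Lambda$.

\item[(iv)] We use three standard facts \cite[Chapter III]{HeBook}.
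\begin{enumerate}
\item[(H1)] For an admissible sequence $0\to X'\to X\to X''\to0$, we have
\begin{gather*}
\hd X\le\max(\hd X',\hd X''),\qquad \hd X''\le\max(\hd X,\hd X'+1),\\
\hd X'\le\max(\hd X,\hd X''-1).
\end{gather*}
\item[(H2)] The tensor product of projective resolutions over $\Lambda$ and $\Lambda'$ is a projective resolution over $\Lambda\otimes\Lambda'$. Hence $\hd(X\otimes X')\le\hd X+\hd X'$.
\item[(H3)] If homomorphisms $\Lambda\to\Lambda'\to\Lambda$ compose to the identity, then $\dg\Lambda\le\dg\Lambda'$. Indeed, the standard complex exhibits $\operatorname{Ext}_\Lambda(X,Y)$ as a retract of $\operatorname{Ext}_{\Lambda'}(X,Y)$.
\end{enumerate}

\item[(v)] For maps $f_i:U_i\to V_i$, $i\in[r]$, let
\[f_1\,\square\cdots\square\,f_r:\ U_1\otimes\cdots\otimes U_r\longrightarrow\bigoplus_{i\in[r]}U_1\otimes\cdots\otimes V_i\otimes\cdots\otimes U_r\]
be the map with $i$-th component $1\otimes\cdots\otimes f_i\otimes\cdots\otimes1$. This operation is associative and symmetric. Up to the signs of its components, the top differential of a tensor product of bounded complexes is the $\square$-product of their top differentials.
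\end{enumerate}

\section{Unbounded colourings and global dimension}

\begin{definition}\label{def:col}
Let $S$ be an infinite set and $\kappa\in\N$. An \textit{unbounded colouring} of $S$ is a map $\chi:\binom{S}{\kappa}\to\N$ which is unbounded on $\binom{X}{\kappa}$ for every infinite $X\subset S$. For finite $H\subset S$, let $h(H)$ be the maximum of $\chi$ on $\binom{H}{\kappa}$, with $h(H)=1$ if $|H|<\kappa$.

Put $D=S\times\N$, and call the sets $\{s\}\times\N$ the \textit{fibres}. A finite set $F\subset D$ is \textit{thin} if, for every finite $H\subset S$,
\[\big|\{s\in H:\ (s,t)\in F\text{ for some }t>h(H)\}\big|\le\kappa.\]
Finally, set $m(S)=m$ if $|S|=\aleph_{m-1}$ with $m\in\N$, and $m(S)=\infty$ if $|S|\ge\aleph_\omega$.
\end{definition}

Subsets of thin sets are thin, and so is every finite subset of a fibre. Unboundedness provides many thin sets that run across the fibres.

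\begin{proposition}\label{prop:thin}
If $X\subset S$ is infinite, then the graph of any function $t:X\to\N$ has arbitrarily large thin subsets.
\end{proposition}

\begin{proof}
Call $x\in\binom{X}{\kappa+1}$ good if $h(x)\ge\min_{s\in x}t(s)$. By Ramsey's theorem there is an infinite $X'\subset X$ whose $(\kappa+1)$-element subsets are either all good or all not good. In the second case fix $s_0\in X'$. Then $\chi<t(s_0)$ on $\binom{X'\setminus\{s_0\}}{\kappa}$, which contradicts unboundedness. So all are good.

If a finite set $H$ contained $\kappa+1$ points $s\in X'$ with $t(s)>h(H)$, these points would form a set $x$ with $h(x)\le h(H)<\min_x t$. This is impossible, so every finite subset of the graph of $t|_{X'}$ is thin.
\end{proof}

\begin{example}\label{ex:col}
We shall need the following colourings.
\begin{enumerate}
\item[(i)] For $S=\N$, take $\kappa=1$ and $\chi_1(\{s\})=s$.
\item[(ii)] A set of cardinality $\aleph_{m-1}$ has a colouring $\chi_m$ with $\kappa=m$ and $h(H)\ge|H|-m+1$ for all finite $H$. Such a colouring is unbounded. For $m=1$ use (i). For $m>1$ take $S=\omega_{m-1}$, and for each $\gamma\in S$ choose an injection $j_\gamma$ of $\gamma$ into the set coloured by $\chi_{m-1}$. Put $\chi_m(x)=\chi_{m-1}(j_\gamma(x\setminus\{\gamma\}))$, where $\gamma=\max x$. For $|H|\ge m$, the bound follows by applying the inductive bound to $j_\gamma(H\setminus\{\gamma\})$ with $\gamma=\max H$.
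\item[(iii)] For the real interval $S=[0,1]$, take $\kappa=2$ and $\chi(\{s,s'\})=\lceil 1/|s-s'|\rceil$.
\end{enumerate}
\end{example}

Fix an unbounded colouring of $S$. Let $\delta_z$ be the indicator function of a point $z\in D$, and let $e_s$ be that of the fibre over $s$. For a finitely supported function $x$ on $D$, put
\[\|x\|_J=\inf\Big\{\sum_j\|x_j\|_\infty:\ x=\sum_j x_j\text{ is a finite sum and each }x_j\text{ has thin support}\Big\},\]
and let $J$ be the completion. We have $\|x\|_\infty\le\|x\|_J$, with equality if $x$ has thin support. We also have $\|fx\|_J\le\|f\|_\infty\|x\|_J$ for $f\in\ell^\infty(D)$. Hence the projections onto finite sets of coordinates are contractive and converge strongly to the identity of $J$, so $J$ embeds in $c_0(D)$.

\begin{definition}\label{def:alg}
Regard $E=\ell^1(S)$ as the space of functions $\sum_s y_se_s$ on $D$. The \textit{algebra of the colouring} is
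\[A=\CC1\oplus E\oplus J\subset\ell^\infty(D),\]
with pointwise multiplication and the sum norm. It has the subalgebra $B=\CC1\oplus E\cong A/J$ and the maximal ideal $M=E\oplus J$. We make $E=M/J$ and $\CC=A/M$ into $A$-modules as quotients. We also use the following $A$-modules of functions on $D$:
\[W=\bigoplus_{s\in S}c_0(\N),\qquad Q=\bigoplus_{s\in S}e_sA,\qquad \widetilde Q=\bigoplus_{s\in S}\ell^\infty(\N).\]
As a Banach space $Q=E\oplus W$, and the inclusions $W\subset J$ and $W\subset Q\subset\widetilde Q$ are contractive. The formula $w\mapsto(w,w)$ defines maps
\[\alpha:W\to Q\oplus J,\qquad\widetilde\alpha:W\to\widetilde Q\oplus J.\]
For $T\subset S$, let $W_T$ be the part of $W$ supported on $T\times\N$, and put $W_s=W_{\{s\}}$.
\end{definition}

\begin{proposition}\label{prop:basic}
The following hold.
\begin{enumerate}
\item[(i)] Each $A^{\otimes n}$, $n\in\N$, is a Banach function algebra of density $|S|$.
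\item[(ii)] The $A$-modules $J$, $W$, $Q$ and the $B$-module $E$ are projective. For $Z\in\{J,E,\CC\}$, the symmetric $A$-bimodule $Z$ is a retract of $Z\otimes Z$.
\item[(iii)] There are projective resolutions
\[0\to W\to Q\to E\to0,\qquad 0\to W\xrightarrow{\alpha}Q\oplus J\to M\to0,\]
where the last map is $(q,x)\mapsto q-x$. Moreover, $\hd_A\widetilde Q\le2$.
\item[(iv)] For every finite $H\subset S$ there is an $A$-linear map $\rho_H:Q\oplus J\to W_H$ with $\|\rho_H\|\le\kappa$ and $\rho_H\alpha(w)=w$ for $w\in W_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The norm of $A$ is submultiplicative because $B$ is the unitisation of $\ell^1(S)$ and $\|ax\|_J\le\|a\|_\infty\|x\|_J$. The density is clear. Evaluations at points of $D$ separate the elements of $A$. Suppose that $u\in A^{\otimes n}$ is killed by all products of such evaluations. Replacing one factor at a time, we see that $u$ is killed by all products of bounded functionals. Hence $p^{\otimes n}u=0$ for every finite rank projection $p$ of $A$. The contractive finite rank coordinate projections of $\CC\oplus E\oplus J$ converge strongly to the identity, so $u=0$.

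(ii) Put $\Delta\delta_z=\delta_z\otimes\delta_z$. If $x$ is supported on a thin set $F$, then
\[\Delta x=\mathbb{E}\Big[\Big(\sum_{z\in F}\varepsilon_zx(z)\delta_z\Big)\otimes\Big(\sum_{z\in F}\varepsilon_z\delta_z\Big)\Big].\]
So $\Delta$ extends to a contraction $J\to J\otimes J$. Taking $F$ inside a fibre shows that it also extends to a contraction $W\to W\otimes W$. These are bimodule maps and are right inverse to multiplication. The same is true of the map $E\to E\otimes E$ given by $e_s\mapsto e_s\otimes e_s$. Including the first factor in $A$, or in $B$, shows that $J$ and $W$ are projective over $A$ and that $E$ is projective over $B$. Finally, $Q$ is a retract of $\bigoplus_SA=A\otimes\ell^1(S)$, and $\CC=\CC\otimes\CC$.

(iii) Both sequences are exact and split as Banach spaces, since $Q=E\oplus W$ and $M=E\oplus J$. Each $e_sA$ is a copy of the unitisation $c$ of $c_0(\N)$. The functor $Y\mapsto\bigoplus_SY$ therefore takes $c$-modules to $A$-modules, with $a$ acting on the $s$-th summand as $e_sa$. It preserves admissible complexes. It sends $c\otimes V$ to $Q\otimes V$, so it also preserves projectives. Since $\dg c=2$ \cite[Chapter V]{HeBook}, the $c$-module $\ell^\infty(\N)$ has a projective resolution of length $2$. Its image resolves $\widetilde Q$.

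(iv) Put
\[\rho_H(q,x)=1_{\{(s,t):\,s\in H,\ t\le h(H)\}}\,q+1_{\{(s,t):\,s\in H,\ t>h(H)\}}\,x.\]
The first term has finite support, and its norm in $W$ is at most $\|q\|_Q$. If $x$ has thin support, the second term is supported on at most $\kappa$ fibres, so its norm in $W$ is at most $\kappa\|x\|_\infty$. By the definition of $\|\cdot\|_J$, the second term defines a map $J\to W_H$ of norm at most $\kappa$. The other assertions are immediate.
\end{proof}

Thus $\alpha$ splits over finite subsets of $S$ with a uniform bound. The next two theorems show that the cardinality of $S$ decides whether its $\square$-powers split.

\begin{theorem}\label{thm:nonsplit}
Let $r\in\N$ and $0\le p\le r$. If $|S|\ge\aleph_{r-1}$, then $\alpha^{\square p}\,\square\,\widetilde\alpha^{\square(r-p)}$ has no $A^{\otimes p}$-linear left inverse. Here $A^{\otimes p}$ acts on the first $p$ tensor factors.
\end{theorem}

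The proof removes the $\N$-coordinates by taking limits, and we need to be free to choose their order. Fix a non-principal ultrafilter $\mathcal U$ on $\N$. For a tuple $t$, write $\delta_t$ for the corresponding tensor product of unit vectors and $\delta_t^*$ for the coordinate functional.

\begin{lemma}\label{lem:limits}
Let $G$ be an operator on $c_0(\N)^{\otimes r}$, and put $\mu(t)=\langle G\delta_t,\delta_t^*\rangle$ for $t\in\N^r$. Then the iterated limit of $\mu(t_1,\dots,t_r)$ along $\mathcal U$ does not depend on the order of the variables.
\end{lemma}

\begin{proof}
For $L\in\N$, let $\varepsilon=\varepsilon^1\otimes\cdots\otimes\varepsilon^r$, where the $\varepsilon^j$ are independent random sign vectors supported on $[L]$. Pointwise multiplication by $\varepsilon$ is a contraction, and
\[\sum_{t\in[L]^r}\mu(t)\delta_t=\mathbb{E}\,[\varepsilon\cdot G(\varepsilon)].\]
So this tensor has projective norm at most $\|G\|$.

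Let $\Omega$ be the compact space of $r$-tuples $(f_1,\dots,f_r)$ of functions from $\N$ to the closed unit disc. Expanding the tensor into elementary tensors gives a complex measure $\lambda_L$ on $\Omega$, of norm at most $\|G\|+1$, such that
\[\mu(t)=\int_\Omega f_1(t_1)\cdots f_r(t_r)\,d\lambda_L\qquad(t\in[L]^r).\]
A weak* cluster point $\lambda$ of $(\lambda_L)$ satisfies this identity for all $t\in\N^r$. Let $\bar f_j$ be the weak* limit in $L^\infty(|\lambda|)$ of the coordinate functions $f_j(t_j)$, as $t_j$ runs along $\mathcal U$. Taking the limit in $t_j$ replaces $f_j(t_j)$ by $\bar f_j$ in the integral. Hence every iterated limit equals $\int\bar f_1\cdots\bar f_r\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsplit}]
Put $Q_i=Q$ for $i\le p$ and $Q_i=\widetilde Q$ for $i>p$. A left inverse consists of $A^{\otimes p}$-linear maps
\[g_i:W^{\otimes(i-1)}\otimes Q_i\otimes W^{\otimes(r-i)}\to W^{\otimes r},\qquad g_i':W^{\otimes(i-1)}\otimes J\otimes W^{\otimes(r-i)}\to W^{\otimes r}.\]
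Let $\beta$ bound their norms. For $z=(z_1,\dots,z_r)\in D^r$, with $z_j=(s_j,t_j)$, put
\[\mu_i(z)=\langle g_i\delta_z,\delta_z^*\rangle,\qquad\nu_i(z)=\langle g_i'\delta_z,\delta_z^*\rangle.\]
Then
\begin{equation}\label{eq:one}
\sum_{i\in[r]}\big(\mu_i(z)+\nu_i(z)\big)=1\qquad(z\in D^r).
\end{equation}

Fix $i$ and all $z_j$ with $j\ne i$. In each position $j\neq i$, insert $\delta_{z_j}$ in the source and apply $\delta_{z_j}^*$ in the target. This turns $g_i$ and $g_i'$ into operators $\gamma:Q_i\to W$ and $\gamma':J\to W$ of norm at most $\beta$. Their diagonal entries are $\mu_i$ and $\nu_i$, viewed as functions of $z_i$. We claim that:
\begin{enumerate}
\item[(a)] for each $s_i$, we have $\mu_i(z)\to0$ as $t_i\to\infty$;
\item[(b)] if $F$ is thin and meets each fibre at most once, then $\sum_{z_i\in F}|\nu_i(z)|\le\beta$.
\end{enumerate}
If $i\le p$, then $\gamma$ is $A$-linear. Hence $\gamma(\delta_{z_i})=\delta_{z_i}\gamma(e_{s_i})$, and (a) holds because $\gamma(e_{s_i})\in W$. If $i>p$, restrict and project $\gamma$ to the fibre over $s_i$. This gives an operator $\ell^\infty\to c_0$, that is, a weak*-null sequence $(\phi_t)$ in $(\ell^\infty)^*$. Phillips's lemma \cite{Ph} states that every such sequence satisfies $\sum_u|\phi_t(\delta_u)|\to0$. In particular $\phi_t(\delta_t)\to0$, which is (a).

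For (b), choose unimodular scalars $\theta_y$, $y\in F$, with $\theta_y\langle\gamma'\delta_y,\delta_y^*\rangle\ge0$. The sum in (b) equals
\[\mathbb{E}\Big\langle\gamma'\Big(\sum_{y\in F}\varepsilon_y\delta_y\Big),\ \sum_{y\in F}\varepsilon_y\theta_y\delta_y^*\Big\rangle.\]
The vector has norm at most $1$ in $J$, as $F$ is thin. The functional has norm at most $1$ on $W$, as $F$ meets each fibre at most once. This proves (b).

Now fix $s\in S^r$. Restricting and projecting $g_i$ and $g_i'$ to $W_{s_1}\otimes\cdots\otimes W_{s_r}$ gives operators on $c_0(\N)^{\otimes r}$. By Lemma~\ref{lem:limits}, the iterated limits $\bar\mu_i(s)$ and $\bar\nu_i(s)$ in $t_1,\dots,t_r$ may be computed in any order. Taking the limit in $t_i$ first, we get $\bar\mu_i(s)=0$ from (a). So \eqref{eq:one} becomes
\begin{equation}\label{eq:two}
\sum_{i\in[r]}\bar\nu_i(s)=1\qquad(s\in S^r).
\end{equation}

Fix $i$ and the $s_j$ with $j\ne i$. We claim that $X=\{s_i:|\bar\nu_i(s)|\ge1/r\}$ is finite. This time take the limit in $t_i$ last, and let $\nu(s_i,t_i)$ be the result of taking all the other limits of $\nu_i$. The estimate (b) passes to $\nu$. For each $s_i\in X$ there is a $t(s_i)\in\N$ with $|\nu(s_i,t(s_i))|>1/(2r)$. If $X$ were infinite, Proposition~\ref{prop:thin} would give a thin subset of the graph of $t$ with more than $2r\beta$ elements. This contradicts (b), and the claim follows.

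By Proposition~\ref{prop:kur} below, some $s\in S^r$ satisfies $|\bar\nu_i(s)|<1/r$ for every $i$. This contradicts \eqref{eq:two}.
\end{proof}

The last step rests on one half of Kuratowski's characterisation of the alephs \cite{Ku}. We include the short argument, which is the one used in \cite{Ze}.

\begin{proposition}\label{prop:kur}
Let $|S|\ge\aleph_{r-1}$. For $i\in[r]$, let $Y_i\subset S^r$ meet every line in the $i$-th coordinate direction in a finite set. Then $Y_1\cup\dots\cup Y_r\ne S^r$.
\end{proposition}

\begin{proof}
Take $S_i\subset S$ with $|S_i|=\aleph_{i-1}$, and choose $s_r,s_{r-1},\dots,s_1$ in turn. Suppose that $s_r,\dots,s_{i+1}$ have been chosen. There are fewer than $\aleph_{i-1}$ tuples $u\in S_1\times\dots\times S_{i-1}$. For each of them, only finitely many $s_i$ satisfy $(u,s_i,\dots,s_r)\in Y_i$. Choose $s_i\in S_i$ outside all these finite sets. The resulting point lies in no $Y_i$.
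\end{proof}

In the other direction we need more than the splitting of a top differential. The usual transfinite argument gives no control on norms. Here the idempotents $e_s$ force it to stop after a bounded number of steps.

\begin{theorem}\label{thm:split}
For every $q\in\N$, we have $\hd_{A^{\otimes q}}M^{\otimes q}\le\min(q,m(S))$.
\end{theorem}

\begin{proof}
Put $P=Q\oplus J$. For $T\subset S$, let $K(T)$ be the complex $W_T\xrightarrow{\alpha}P$, in degrees $1$ and $0$. Then $K(S)^{\otimes q}$ is a projective resolution of $M^{\otimes q}$ of length $q$. So we may assume that $m=m(S)$ is finite.

\begin{claim}\label{claim}
For all integers $k,q\ge0$ there is a constant $\beta(k,q)$ with the following property. If $T_1,\dots,T_q\subset S$ have cardinality less than $\aleph_k$, then $K=K(T_1)\otimes\cdots\otimes K(T_q)$ has an $A^{\otimes q}$-linear endomorphism $\sigma$ of degree $1$ such that $\|\sigma\|\le\beta(k,q)$ and $d\sigma+\sigma d=1$ on $K_j$ for all $j>k$.
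\end{claim}

Granting this, take $k=m$ and $T_i=S$. If $f$ is a module map on $K_{m+1}$ with $fd=0$, then $f=(f\sigma)d$. Thus $\operatorname{Ext}^{m+1}(M^{\otimes q},-)=0$, as required.

We prove the claim by induction on $k$, the case $q=0$ being trivial. Note that $\|d\|\le2q$. Let $k=0$, so that the $T_i$ are finite. Regard $\rho_{T_i}$ as an endomorphism of $K(T_i)$ of degree $1$. The chain map $p_i=1-d\rho_{T_i}-\rho_{T_i}d$ vanishes in degree $1$. The map
\[\sigma=\sum_{i\in[q]}p_1\otimes\cdots\otimes p_{i-1}\otimes\rho_{T_i}\otimes1\otimes\cdots\otimes1\]
satisfies $d\sigma+\sigma d=1-p_1\otimes\cdots\otimes p_q$, which is the identity in positive degrees. By Proposition~\ref{prop:basic}(iv), its norm is bounded in terms of $q$ and $\kappa$.

Let $k\ge1$. Well-order the pairs $(i,s)$ with $i\in[q]$ and $s\in T_i$ so that each has fewer than $\aleph_{k-1}$ predecessors. For such a pair $x=(i,s)$, put $T_l^x=\{s'\in T_l:(l,s')<x\}$ and
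\[L^x=K(T_1^x)\otimes\cdots\otimes K(T_{i-1}^x)\otimes W_s[1]\otimes K(T_{i+1}^x)\otimes\cdots\otimes K(T_q^x).\]
Here $W_s[1]$ is $W_s$ placed in degree $1$.

The space $K_j$ is the $\ell^1$-sum of the tensor products that have some $W_s$, $s\in T_i$, in each of $j$ positions $i$, and $P$ in the remaining positions. Group these summands by the largest pair $(i,s)$ that occurs. This gives an isometric decomposition of modules
\[K_j=\bigoplus_xL_j^x\qquad(j\ge1).\]
For $j\ge2$ we have $d=d_0+\partial$ on $K_j$, where $d_0$ is the sum of the differentials of the $L^x$. On $L^{(i,s)}$, the map $\partial$ applies $\pm\alpha$ in position $i$. Hence $\partial$ sends $L_j^x$ into $\bigoplus_{y<x}L_{j-1}^y$.

Apply the inductive hypothesis to the $q-1$ complexes $K(T_l^x)$, $l\neq i$, and tensor with $W_s[1]$. We obtain module endomorphisms $\sigma^x$ of $L^x$, of degree $1$ and norm at most $\beta(k-1,q-1)$, with $d_0\sigma^x+\sigma^xd_0=1$ in degrees greater than $k$. Let $\sigma_0$ be $\bigoplus_x\sigma^x$ in positive degrees and zero on $K_0$. It obeys the same norm bound, because the sum is an $\ell^1$-sum. Consider the chain map
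\[\varphi=1-d\sigma_0-\sigma_0d.\]
On $K_j$ with $j>k$ it equals $-\partial\sigma_0-\sigma_0\partial$, so it sends $L^x_j$ into $\bigoplus_{y<x}L_j^y$.

Let $e=e_{s_1}\otimes\cdots\otimes e_{s_q}$ with $s_1,\dots,s_q\in S$. Then $eL^x=0$ unless $x$ is one of the $q$ pairs $(i,s_i)$. Since $\varphi$ commutes with $e$, it follows that $\varphi^q$ vanishes on $eK_j$ for $j>k$. These subspaces have dense span in $K_j$, so $\varphi^q=0$ on $K_j$.

Finally, put $\sigma=\sigma_0(1+\varphi+\dots+\varphi^{q-1})$. Then $d\sigma+\sigma d=1-\varphi^q$, and $\|\sigma\|$ is bounded in terms of $q$ and $\beta(k-1,q-1)$. This proves the claim.
\end{proof}

To bound the global dimension from below, we must find modules whose dimension is detected by the maps in Theorem~\ref{thm:nonsplit}.

\begin{definition}
Let $N\in\N$. A \textit{model of length $N$} over $\Lambda$ is a morphism $\pi:F\to C$ of complexes of $\Lambda$-modules such that:
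\begin{enumerate}
\item[(i)] $\pi$ is a homotopy equivalence of complexes of Banach spaces;
\item[(ii)] $F$ is a complex of projective modules in degrees $0,\dots,N$;
\item[(iii)] $C$ lies in degrees $0,\dots,N-1$, and $\hd C_j\le N-1-j$ for $1\le j\le N-1$.
\end{enumerate}
Its \textit{top map} is the differential $F_N\to F_{N-1}$.
\end{definition}

\begin{proposition}\label{prop:model}
Let $\pi:F\to C$ be a model of length $N$ over $\Lambda$.
\begin{enumerate}
\item[(i)] We have $\hd C_0\le N$, with equality if the top map has no $\Lambda$-linear left inverse.
\item[(ii)] If $\pi':F'\to C'$ is a model of length $N'$ over $\Lambda'$, then $\pi\otimes\pi'$ is a model of length $N+N'$ over $\Lambda\otimes\Lambda'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The cone of $\pi$ is admissible and has terms $F_{j-1}\oplus C_j$. Its modules of cycles $Z_j$ satisfy $Z_0=C_0$, and there are admissible sequences
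\begin{gather*}
0\to Z_j\to F_{j-1}\oplus C_j\to Z_{j-1}\to0\qquad(1\le j\le N-1),\\
0\to F_N\to F_{N-1}\to Z_{N-1}\to0.
\end{gather*}
By (H1) and descending induction, $\hd Z_j\le N-j$ for $0\le j\le N-1$. If $\hd C_0\le N-1$, then (H1) and ascending induction give $\hd Z_j\le N-1-j$. In that case $Z_{N-1}$ is projective, so the last sequence splits.

(ii) Only the third condition needs proof. By (i), we have $\hd C_j\le N-j$ for $0\le j\le N-1$, and the inequality is strict for $j\ge1$. The same holds for $C'$. So (H2) gives $\hd(C_j\otimes C'_{j'})\le N+N'-1-j-j'$ whenever $j+j'\ge1$.
\end{proof}

Our models also involve the inclusions $\iota:E\to B$ and $\tau:E\to c_0(S)$. Unlike $\alpha$, these can be added to a $\square$-product any number of times without making it split.

\begin{lemma}\label{lem:average}
Let $f:U\to V$ be a morphism of $\Lambda$-modules with no $\Lambda$-linear left inverse. Then $f\,\square\,\tau$ has no $\Lambda$-linear left inverse, and $f\,\square\,\iota$ has no $\Lambda\otimes B$-linear left inverse.
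\end{lemma}

\begin{proof}
Suppose that $(g,g')$ is a left inverse. Here $g$ is defined on $V\otimes E$, and $g'$ is defined on $U\otimes c_0(S)$ or on $U\otimes B$. For $s\in S$, define $\Lambda$-linear maps
\[g_s(v)=(1\otimes e_s^*)\,g(v\otimes e_s),\qquad g_s'(u)=(1\otimes e_s^*)\,g'(u\otimes e_s).\]
Then $g_sf+g_s'=1_U$. Let $H\subset S$ be finite. In the two cases, $\sum_{s\in H}g_s'(u)$ equals respectively
\[\mathbb{E}\Big[\Big(1\otimes\sum_{s\in H}\varepsilon_se_s^*\Big)g'\Big(u\otimes\sum_{s\in H}\varepsilon_se_s\Big)\Big]\qquad\text{and}\qquad\Big(1\otimes\sum_{s\in H}e_s^*\Big)g'(u\otimes1),\]
the second by $B$-linearity. Either way, $\|\sum_{s\in H}g_s'\|\le\|g'\|$. If $|H|>\|g'\|$, then $|H|^{-1}\sum_{s\in H}g_sf$ is at distance less than $1$ from $1_U$, so it is invertible. Hence $f$ has a $\Lambda$-linear left inverse, a contradiction.
\end{proof}

We can now compute the dimensions of all tensor powers of $A$.

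\begin{theorem}\label{thm:main}
Let $A$ be the algebra of an unbounded colouring of $S$. For every $n\in\N$,
\[\dg A^{\otimes n}=\db A^{\otimes n}=2n+\min(2n,m(S)).\]
\end{theorem}

\begin{proof}
Put $r=\min(2n,m(S))$. It suffices to prove that $\db A^{\otimes n}\le2n+r\le\dg A^{\otimes n}$.

\textit{The upper bound.} Let $p\le2n$. The complex $(M\to A)^{\otimes p}$ is an admissible resolution of the $A^{\otimes p}$-module $\CC^{\otimes p}$ of length $p$. Its terms are finite sums of tensor products of copies of $M$ and $A$. They have dimension at most $r$, by Theorem~\ref{thm:split} and (H2). So (H1) gives $\hd\CC^{\otimes p}\le p+r$. Since $\hd_AJ=0$ and $\hd_AE\le1$, we conclude from (H2) that
\begin{equation}\label{eq:upper}
\hd_{A^{\otimes2n}}(Z_1\otimes\cdots\otimes Z_{2n})\le2n+r\qquad\text{for all }Z_i\in\{J,E,\CC\}.
\end{equation}

The filtration $0\subset J\subset M\subset A$ splits as a filtration of Banach spaces. Hence the bimodule $A^{\otimes n}$ is a finite iterated admissible extension of the bimodules $Z_1\otimes\cdots\otimes Z_n$ with $Z_i\in\{J,E,\CC\}$. By Proposition~\ref{prop:basic}(ii), each of these is a retract of a module occurring in \eqref{eq:upper}. So $\db A^{\otimes n}\le2n+r$ by (H1).

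\textit{The lower bound.} Consider the exterior algebra over $\ell^\infty(D)$ on generators $\xi,\eta$ of degree $1$, with differential $d\xi=1$, $d\eta=-1$. Then $d(\xi\eta)=\xi+\eta$. It contains the complexes of $A$-modules
\[R=A\oplus(Q\xi\oplus J\eta)\oplus W\xi\eta,\qquad\widetilde C=\ell^\infty(D)\oplus(\widetilde Q\xi\oplus J\eta)\oplus W\xi\eta,\]
in which each term carries its own norm. Their top differentials are $\alpha$ and $\widetilde\alpha$. The spaces $\widetilde Q$, $J$ and $W$ are Banach $\ell^\infty(D)$-modules, and
\[\widetilde Q\cdot J\subset W,\qquad\|qx\|_W\le\|q\|_{\widetilde Q}\|x\|_J.\]
So $R$ is a differential graded algebra and $\widetilde C$ is a differential graded $R$-module, with bounded multiplications.

In the same way, put
\[\overline R=B\oplus E\xi,\qquad\overline C=c_0(S)\oplus E\xi,\]
with differentials $\iota$ and $\tau$. Then $\overline C$ is a differential graded $\overline R$-module. It is also an $R$-module, because $\overline R$ is the quotient of $R$ by the differential ideal $J\oplus W\xi\oplus J\eta\oplus W\xi\eta$.

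Multiplication now gives three morphisms of complexes. In each source, the algebra acts on the first tensor factor only.
\[\begin{array}{cccc}
\text{morphism}&\text{algebra}&\text{length}&\text{top map, up to signs}\\[3pt]
\pi_4:R\otimes\widetilde C\to\widetilde C&A&4&\alpha\,\square\,\widetilde\alpha\\[2pt]
\pi_3:R\otimes\overline C\to\overline C&A&3&\alpha\,\square\,\tau\\[2pt]
\pi_2:\overline R\otimes\overline C\to\overline C&B&2&\iota\,\square\,\tau
\end{array}\]
We check that they are models of the stated lengths. By Proposition~\ref{prop:basic}, $R$ and $\overline R$ are projective resolutions of $\CC$ over $A$ and $B$ respectively. So the sources consist of projective modules, and $y\mapsto1\otimes y$ is a homotopy equivalence of complexes of Banach spaces. Each $\pi_N$ is left inverse to this map, and is therefore a homotopy equivalence too. The third condition holds for $\pi_4$ because $\hd_A(\widetilde Q\oplus J)\le2$ and $\hd_AW=0$. It holds for $\pi_3$ because $\hd_AE\le1$, and for $\pi_2$ because $\hd_BE=0$.

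Write $r=2a+b$ with $b\in\{0,1\}$, and put $p=a+b$. Then $p\le n$. By Proposition~\ref{prop:model}(ii),
\[\pi_4^{\otimes a}\otimes\pi_3^{\otimes b}\otimes\pi_2^{\otimes(n-p)}\]
is a model of length $2n+r$ over $\Lambda=A^{\otimes p}\otimes B^{\otimes(n-p)}$. Up to signs and the order of the factors, its top map is
\[\alpha^{\square p}\,\square\,\widetilde\alpha^{\square a}\,\square\,\tau^{\square(n-a)}\,\square\,\iota^{\square(n-p)}.\]
We have $p+a=r$ and $|S|\ge\aleph_{r-1}$. By Theorem~\ref{thm:nonsplit} and repeated use of Lemma~\ref{lem:average}, this map has no $\Lambda$-linear left inverse. Proposition~\ref{prop:model}(i) gives $\dg\Lambda\ge2n+r$. Since $B$ is a retract of the algebra $A$, (H3) gives $\dg A^{\otimes n}\ge2n+r$.
\end{proof}

\begin{corollary}\label{cor:main}
The following statements hold, and for each algebra in them $\db$ equals $\dg$.
\begin{enumerate}
\item[(i)] Every integer $d\ge2$ is the global dimension of a separable unital Banach function algebra.
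\item[(ii)] There is a separable unital Banach function algebra $A$ with $\dg A=3$ and $\dg(A\otimes A)=5$.
\item[(iii)] For every $m\in\N$ there is a unital Banach function algebra $\Lambda$ with $\dg\Lambda=3m$ and $\dg(\Lambda\otimes\Lambda)=5m$.
\item[(iv)] Let $A$ be the algebra of the colouring of $[0,1]$ in Example~\ref{ex:col}(iii). Then $\dg A=4$, and
\[\dg(A\otimes A)=\begin{cases}6&\text{if }2^{\aleph_0}=\aleph_1,\\7&\text{if }2^{\aleph_0}=\aleph_2,\\8&\text{if }2^{\aleph_0}\ge\aleph_3.\end{cases}\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be the algebra of the colouring of $\N$ in Example~\ref{ex:col}(i). By Proposition~\ref{prop:basic}(i) and Theorem~\ref{thm:main}, $A^{\otimes n}$ is a separable Banach function algebra with both dimensions equal to $2n+1$. This proves (ii) and the odd case of (i).

The even case of (i) is known. If $c$ is the algebra of convergent sequences, then $\dg(c\otimes\Lambda)=2+\dg\Lambda$ and $\db(c\otimes\Lambda)=2+\db\Lambda$ for every unital $\Lambda$ \cite{Se98,Ta14}. So the function algebra $c^{\otimes n}$ has both dimensions equal to $2n$.

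For (iii), take $\Lambda=A^{\otimes m}$, where $A$ is the algebra of the colouring $\chi_m$ in Example~\ref{ex:col}(ii), and apply Theorem~\ref{thm:main} with $n=m$ and $n=2m$. For (iv), apply it with $n=1$ and $n=2$.
\end{proof}

\end{document}
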